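\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\pos}[1]{\left(#1\right)_+}

\title{A Short Proof of the $(1\!+\!2e)$-Approximation\\ for Metric Data Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider metric data placement, in which copies of resources are stored
at sites of bounded capacity and one pays both to install copies and to
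reach them. Etesami recently showed that the natural linear program can be
rounded in deterministic polynomial time to a placement that costs at most
the fractional installation cost plus $1+2e$ times the fractional access
cost. That proof partitions the sites at every scale for every resource,
joins the partitions into a flow network, and analyzes a surrogate cost on
the network. We obtain the same guarantee without these constructions. The
rounding is a short induction that removes one ball at a time, in the style
of iterative rounding, and rests only on the integrality of bipartite
matching. The argument also gives the ratio $1+2e$ for matroid median with
opening costs.
\end{abstract}

\section{Introduction}

A network of caches has to decide which files to keep on which machines.
Each machine has room for only a few files, each copy costs something to
install, and a request that cannot be answered locally travels to the
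nearest machine holding the file. The \emph{data placement problem} of Baev
and Rajaraman~\cite{BR} asks for the cheapest arrangement when travel costs
form a metric. With one file, this is uncapacitated facility location. With
several, the files compete for storage and cannot be placed separately.

Etesami~\cite{Etesami} recently gave a $(1+2e)$-approximation algorithm for
the general problem, with arbitrary demands, installation costs and integer
capacities. This paper gives a simpler proof of that guarantee, using a
different rounding algorithm.

\subsection{Related Work}

\paragraph{Algorithms for data placement.}
The first constant ratio was $20.5$~\cite{BR}. Baev, Rajaraman and
Swamy~\cite{BRS} lowered it to $10$, and Swamy~\cite{Swamy} reached $8$ by a
reduction to matroid median~\cite{KKNSS}. The algorithm of~\cite{Etesami}
rounds through a layered network whose arcs join intersecting balls of
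consecutive scales. Bajpai et al.~\cite{BCCN} had used a related network for
priority center problems with outliers. Table~\ref{tab} lists these ratios.

\paragraph{Iterative rounding.}
The method closest to ours is that of Krishnaswamy, Li and
Sandeep~\cite{KLS}, which gives $7.081$ for matroid median, stated without
opening costs. It maintains disjoint balls of unit mass, lets a smaller ball
displace the larger ones that it meets, and re-solves a linear program until
the solution is integral. Harris et al.~\cite{HLPST} adapted the method to
probabilistic coverage requirements, and Brubach et al.~\cite{BGHSTV} to
weighted outliers under a matroid constraint. Both lose a factor $9$ in
distance. Our Lemma~\ref{lem:round} is a version of the argument in these
three papers.

\paragraph{Geometric sequences of radii.}
Randomly shifted geometric scales are a standard device. They give the ratio
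$2e$ for incremental clustering~\cite{CCFM}, and they are used in
both~\cite{KLS} and~\cite{Etesami}. Choosing the scales by a shortest path,
with the random shift confined to the analysis, follows the work of Goemans
and Kleinberg~\cite{GK} on minimum latency.

\begin{table}[t]
\centering\small
\caption{Ratios for metric data placement.}\label{tab}
\medskip
\begin{tabular}{@{}lcl@{}}
\toprule
Reference & Ratio & Method\\
\midrule
Baev and Rajaraman~\cite{BR} & $20.5$ & LP rounding after clustering\\
Baev et al.~\cite{BRS} & $10$ & clustering and flows\\
Swamy~\cite{Swamy} & $8$ & half-integral rounding\\
Krishnaswamy et al.~\cite{KLS} & $7.081$ & iterative rounding (no installation costs)\\
Etesami~\cite{Etesami} & $1+2e$ & multiscale partitions and a circulation\\
This paper & $1+2e$ & induction on penalized balls\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Approach and Contributions}

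We treat the access cost as a sum of penalties, one for each ball that has
no copy nearby. As long as every penalized ball has fractional mass at most
one, the fractional penalty is affine. We minimize it subject to the
capacities and to the requirement that certain disjoint balls keep mass at
least one. Either the minimizer is integral, or some penalized ball reaches
mass one. Such a ball pays no fractional penalty, so we delete it. To ensure
that it ends up near a copy, we let it rely on a kept ball of the same or a
smaller scale, or else keep it in place of the larger balls that it meets.

This single induction replaces the greedy partitions, the overlap network,
the reference circulation, the witnesses and the node splitting
of~\cite{Etesami}. From that paper we retain the ball form of the
relaxation, the distance bound $t+h(t)$ used below, and the averaging over
shifts, which we reduce to one substitution in an integral. Our algorithm
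solves polynomially many linear programs where that of~\cite{Etesami} solves
one circulation, so the gain is in the proof and not in the running time.

Compared with~\cite{KLS}, the penalties remove the need to split facilities
or to track inner and outer balls for each client. They also let us leave
the distances unrounded. With scales growing by a factor $\tau$, the ratio
in~\cite{KLS} is $\frac{\tau-1}{\ln\tau}+\frac{2\tau}{\ln\tau}$, where the
first term is the expected stretch from rounding distances up. We use scales
only to compare balls. The first term then becomes $1$, and the best choice
is $\tau=e$.

\subsection{Organization}

Section~\ref{sec:problem} states the problem and its relaxation.
Section~\ref{sec:balls} records one metric fact and one polyhedral fact.
Section~\ref{sec:rounding} contains the induction, and
Section~\ref{sec:radii} chooses the radii and proves the theorem.
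Section~\ref{sec:conclusion} closes with two questions.

\section{Problem Formulation}\label{sec:problem}

The input consists of a metric space $(V,d)$ on $n\ge2$ sites, a set $\R$ of
$m$ resources, integer capacities $b_j\ge0$ with $\sum_j b_j\ge m$,
installation costs $f_{j\ell}\ge0$ and demands $w_{i\ell}\ge0$. All numbers
are rational. A \emph{placement} is a set $S\subseteq V\times\R$ containing
at most $b_j$ pairs $(j,\ell)$ for each site $j$. It is \emph{feasible} if
every set $S_\ell=\{j:(j,\ell)\in S\}$ is nonempty. With the convention
$d(i,\varnothing)=\infty$, put
\[
F(S)=\sum_{(j,\ell)\in S}f_{j\ell},\qquad
C(S)=\sum_{i,\ell}w_{i\ell}\,d(i,S_\ell).
\]
Let $\OPT$ be the least value of $C(S)+F(S)$ over feasible placements.

\subsection{An Integer Formulation}

Let $T=\{0=t_0<t_1<\dots<t_M=D\}$ be the set of distances that occur. The
\emph{ball} with center $i$, resource $\ell$ and radius $t$ is
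\[
B_\ell(i,t)=\{(j,\ell):d(i,j)\le t\}.
\]
A ball carries these three labels, and balls with different labels count as
different even when they are equal as sets. For a vector $y$ indexed by
$V\times\R$, let $y(B)$ be the sum of its entries over $B$. Feasible
placements correspond to the integer points of
\[
Y=\Big\{y\in[0,1]^{V\times\R}:\ \sum_\ell y_{j\ell}\le b_j\ \ (j\in V),
\quad \sum_j y_{j\ell}\ge1\ \ (\ell\in\R)\Big\}.
\]
For such a point, $\pos{1-y(B_\ell(i,t))}$ is $1$ when $t<d(i,S_\ell)$ and
$0$ otherwise, where $(a)_+=\max\{a,0\}$. Its integral over $t\ge0$ is
therefore $d(i,S_\ell)$.

\subsection{Fractional Relaxation}

Given $y\in Y$, define
\[
p(t)=\sum_{i,\ell}w_{i\ell}\pos{1-y(B_\ell(i,t))}.
\]
The function $p$ is constant on each interval $[t_k,t_{k+1})$ and vanishes
on $[D,\infty)$. Set
\begin{equation}\label{eq:cost}
F(y)=\sum_{j,\ell}f_{j\ell}y_{j\ell},\qquad
C(y)=\int_0^\infty p(t)\,dt=\sum_{k=0}^{M-1}(t_{k+1}-t_k)\,p(t_k).
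\end{equation}
On integer points these are the costs of the corresponding placement, so
\begin{equation}\label{eq:LP}
\min_{y\in Y}\ \{C(y)+F(y)\}\le\OPT.
\end{equation}
This is the relaxation of~\cite{Etesami}. One extra variable for each
positive part turns it into a linear program of polynomial size.

\section{Balls and the Matching Polytope}\label{sec:balls}

From here on, all balls have radii in $T$. Fix a sequence
$0=r_0<r_1<\dots<r_L=D$ in $T$, to be chosen in Section~\ref{sec:radii}, and
let
\[
h(t)=2\sum_{1\le s\le L:\ r_{s-1}<t}r_s .
\]
For a ball $B$ of radius $t$, write $h(B)=h(t)$.

\subsection{Serving and Securing a Ball}

\begin{definition}
A placement $S$ \emph{serves} the ball $B_\ell(i,t)$ if
$d(i,S_\ell)\le h(t)+t$. It \emph{secures} the ball if the stronger bound
$d(i,S_\ell)\le h(t)-t$ holds.
\end{definition}

\begin{lemma}\label{lem:metric}
Let $S$ be a placement and let $B,B'$ be balls.
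\begin{enumerate}
\item[(a)] If $S$ meets $B$, then $S$ secures $B$.
\item[(b)] Suppose that $S$ secures $B'$ and that $B$ meets $B'$. If
$h(B')\le h(B)$, then $S$ serves $B$. If $h(B')<h(B)$, then $S$ secures $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B_\ell(i,t)$. We first note that
\begin{equation}\label{eq:gap}
h(t)\ge 2t,\qquad\text{and}\qquad h(t')<h(t)\ \Longrightarrow\ h(t')\le h(t)-2t.
\end{equation}
For $t=0$ this is trivial. If $r_{s-1}<t\le r_s$, then
$h(t)=2(r_1+\dots+r_s)$, so every smaller value of $h$, including $h(0)=0$,
is at most $h(t)-2r_s\le h(t)-2t$.

In (a) we have $d(i,S_\ell)\le t\le h(t)-t$. In (b) the two balls have the
same resource, say $B'=B_\ell(i',t')$, and $d(i,i')\le t+t'$. Hence
\[
d(i,S_\ell)\le (t+t')+\big(h(t')-t'\big)=t+h(t').
\]
The first claim is immediate, and the second follows from~\eqref{eq:gap}.
\end{proof}

\subsection{Keeping Disjoint Balls}

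For a family $\cU$ of pairwise disjoint balls, let
\[
P(\cU)=\Big\{x\in[0,1]^{V\times\R}:\ \sum_\ell x_{j\ell}\le b_j\ \ (j\in V),
\quad x(U)\ge1\ \ (U\in\cU)\Big\}.
\]

\begin{lemma}\label{lem:integral}
Every vertex of $P(\cU)$ is integral.
\end{lemma}

\begin{proof}
Each variable occurs in one site constraint and in at most one ball
constraint. These constraints are therefore rows of the incidence matrix of
a bipartite multigraph, which is totally unimodular. A totally unimodular
system with integer right-hand sides and integer bounds has integral
vertices~\cite[Chapter~19]{Schrijver}.
\end{proof}

\section{Rounding}\label{sec:rounding}

Let $\cB$ be any family of balls, with penalties $c_B\ge0$, and define
\[
Q_\cB(x)=F(x)+\sum_{B\in\cB}c_B\pos{1-x(B)}.
\]
The following lemma is the whole rounding argument.

\begin{lemma}\label{lem:round}
Let $\cU$ be a family of pairwise disjoint balls, and let $x\in P(\cU)$.
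There is a placement $S$ that secures every ball of $\cU$ and satisfies
\begin{equation}\label{eq:round}
F(S)+\sum_{B\in\cB\text{ not served by }S}c_B\ \le\ Q_\cB(x).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\cB|$.

\emph{Step 1: fill a ball or stop.} If $x(B)<1$ for all $B\in\cB$, replace
$x$ by a vertex that minimizes $Q_\cB$ over the polytope
\begin{equation}\label{eq:aux}
\{z\in P(\cU):\ z(B)\le1\ \text{ for all }B\in\cB\}.
\end{equation}
Such a vertex exists because $Q_\cB$ is affine there. The polytope contains
the old $x$, so $Q_\cB(x)$ does not increase.

Suppose that we still have $x(B)<1$ for all $B\in\cB$. Then no added
constraint is tight, so $x$ is a vertex of $P(\cU)$. By
Lemma~\ref{lem:integral}, it is the indicator vector of a placement $S$.
This placement meets, and hence secures, every ball of $\cU$. It meets no
ball of $\cB$, so $Q_\cB(x)=F(S)+\sum_{B\in\cB}c_B$ and~\eqref{eq:round}
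holds. In particular, this settles the case $\cB=\varnothing$.

\emph{Step 2: delete a full ball.} We may now assume that $x(B)\ge1$ for
some $B\in\cB$. Define $\cU'$ as follows.
\begin{enumerate}
\item[(i)] If $B$ meets some $U\in\cU$ with $h(U)\le h(B)$, let $\cU'=\cU$.
\item[(ii)] Otherwise, obtain $\cU'$ from $\cU$ by removing the balls that
meet $B$ and adding $B$.
\end{enumerate}
In both cases the balls of $\cU'$ are disjoint and $x\in P(\cU')$. Let $S$
be the placement that the induction hypothesis gives for
$\cB\setminus\{B\}$, $\cU'$ and $x$.

In case (i), $S$ secures $U$, so it serves $B$ by
Lemma~\ref{lem:metric}(b). In case (ii), $S$ secures $B$. Every removed ball
$U$ meets $B$ and has $h(B)<h(U)$, so $S$ secures $U$ as well, by the same
lemma. Either way, $S$ secures all of $\cU$ and serves $B$. Since also
$x(B)\ge1$, putting $B$ back changes neither side of~\eqref{eq:round}.
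\end{proof}

\subsection{From Penalties to Access Costs}

Put $g(t)=t+h(t)$. This function is increasing and $g(0)=0$. For every
$i\in V$, $\ell\in\R$ and $0\le k<M$, let $\cB$ contain the ball
\begin{equation}\label{eq:penalty}
B=B_\ell(i,t_k)\qquad\text{with}\qquad
c_B=w_{i\ell}\big(g(t_{k+1})-g(t_k)\big).
\end{equation}
Let $\cU$ consist of one ball of radius $D$ for each resource, so that
$P(\cU)=Y$.

\begin{lemma}\label{lem:cost}
For these $\cB$ and $\cU$ and for $x=y\in Y$, the placement $S$ of
Lemma~\ref{lem:round} is feasible, and
\[
C(S)+F(S)\le F(y)+C(y)+2\sum_{s=1}^L r_s\,p(r_{s-1}).
\]
\end{lemma}

\begin{proof}
Since $S$ secures a ball of every resource, no $S_\ell$ is empty. Fix
$(i,\ell)$, and let $k$ be the least index with $d(i,S_\ell)\le g(t_k)$. It
exists because $g(D)\ge D$. The balls $B_\ell(i,t_{k'})$ with $k'<k$ are not
served, and their penalties telescope to
$w_{i\ell}\,g(t_k)\ge w_{i\ell}\,d(i,S_\ell)$. Summing over $(i,\ell)$ and
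applying~\eqref{eq:round} gives
\[
C(S)+F(S)\le Q_\cB(y)=F(y)+\sum_{k=0}^{M-1}\big(g(t_{k+1})-g(t_k)\big)\,p(t_k).
\]
The increments of $t$ contribute $C(y)$, by~\eqref{eq:cost}. The increment
$h(t_{k+1})-h(t_k)$ is $2r_s$ if $t_k=r_{s-1}$, and is zero if there is no
such $s$. This gives the last term.
\end{proof}

\section{Choice of Radii and the Approximation Guarantee}\label{sec:radii}

It remains to make $\sum_s r_s\,p(r_{s-1})$ small. Let $G$ be the acyclic
graph on $T$ that has an arc $t\to t'$ of length $t'p(t)$ whenever $t<t'$.
The sum is the length of the path $r_0\to\dots\to r_L$ in $G$, so we take a
shortest path. Algorithm~\ref{alg} collects the steps. Its loop is the
induction of Lemma~\ref{lem:round}.

\begin{algorithm}[ht]
\caption{Rounding by Deleting Full Balls}\label{alg}
\begin{algorithmic}[1]
\State Find an optimal solution $y$ of~\eqref{eq:LP}.
\State Find a shortest path $0=r_0<\dots<r_L=D$ in $G$.
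\State Define $\cB$ by~\eqref{eq:penalty}, let $\cU$ hold one ball of
radius $D$ per resource, and set $x\gets y$.
\Loop
  \State If $x(B)<1$ for all $B\in\cB$, move $x$ to a vertex
  of~\eqref{eq:aux} that minimizes $Q_\cB$.
  \State If still $x(B)<1$ for all $B\in\cB$, \Return
  $S=\{(j,\ell):x_{j\ell}=1\}$.
  \State Delete from $\cB$ a ball $B$ with $x(B)\ge1$.
  \State If all $U\in\cU$ that meet $B$ have $h(U)>h(B)$, remove them from
  $\cU$ and add $B$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} is deterministic and takes polynomial time. Its output
$S$ is feasible, and the optimal fractional solution $y$ of its first line
satisfies
\[
C(S)+F(S)\le F(y)+(1+2e)\,C(y)\le(1+2e)\OPT.
\]
\end{theorem}

\begin{proof}
Let $\lambda$ be the length of a shortest path from $0$ to $D$ in $G$. By
Lemma~\ref{lem:cost}, the first inequality follows once we show that
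$\lambda\le e\,C(y)$.

Fix $u\in[0,1)$. For $s\in\mathbb Z$, let $a_s$ be the largest element of
$T$ that is at most $e^{s+u}$. Then $p(a_s)=p(e^{s+u})$, and the distinct
values of the nondecreasing sequence $(a_s)$ form a path from $0$ to $D$.
Therefore
\[
\lambda\le\sum_{s\in\mathbb Z}a_{s+1}\,p(a_s)
\le\sum_{s\in\mathbb Z}e^{s+u+1}p(e^{s+u}).
\]
Integrate over $u\in[0,1)$ and substitute $t=e^v$ to get
\[
\lambda\le\int_{-\infty}^{\infty}e^{v+1}p(e^v)\,dv
=e\int_0^\infty p(t)\,dt=e\,C(y).
\]
The second inequality of the theorem follows from $F(y)\ge0$
and~\eqref{eq:LP}.

Every pass of the loop except the last deletes one of the $nmM\le n^3m$
balls of $\cB$. A pass solves at most one linear program. Its coefficients
are rationals of polynomial size that do not depend on the current $x$, so
an optimal vertex can be found in polynomial time~\cite{GLS}. The shortest
path also needs only rational arithmetic.
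\end{proof}

\begin{remark}\label{rem:matroid}\normalfont
The same bound holds for \emph{matroid median with opening costs}. Here
there is one resource, clients and facilities lie in a common metric space,
and the open facilities must be independent in a matroid given by an oracle.
Let a ball be the set of facilities within a given distance of a client, let
$T$ consist of $0$ and the client--facility distances, and replace the
capacity constraints by membership in the matroid polytope $K$.

Only Lemma~\ref{lem:integral} and the running time need new arguments. If
$x$ is a vertex of $P(\cU)$ and $\cU_0$ is its set of tight balls, then $x$
is a vertex of $\{z\in K:z(U)=1\text{ for }U\in\cU_0\}$. This is a face of
the intersection of $K$ with a partition matroid polytope, and the
intersection of two matroid polytopes is integral~\cite{Edmonds}. Separation
over $K$ takes polynomial time~\cite{Cunningham}, so the ellipsoid method
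finds optimal vertices of the linear programs~\cite{GLS}. The best earlier
ratios for matroid median that we know of are $7.081$~\cite{KLS} and, with
opening costs, $8$~\cite{Swamy}.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:conclusion}

The $(1+2e)$ guarantee for metric data placement follows from the triangle
inequality, the integrality of bipartite matching, one induction and one
integral. The term $2e$ pays for following a chain of displaced balls down
through the scales. Our analysis charges the full diameter of each ball in
the chain, however little mass two consecutive balls share. Can the size of
these overlaps be used to lower the ratio? It would also be interesting to
know how few linear programs the loop really needs.

\paragraph{Use of AI.} This paper was written by an AI model, Claude. Its
proofs have not been refereed or formally verified.

\end{document}
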